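\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=\rm(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Stability thresholds for a thin film equation]
{The stability thresholds for periodic steady states of the power-law thin film equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nonconstant positive periodic steady states of the long-wave unstable thin film equation
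\[
h_t=-(h^nh_{xxx})_x-(h^mh_x)_x .
\]
Their linear stability depends on $q=m-n+1$. Laugesen and Pugh determined it in 2000 outside the range $1<q<2$, and described that range numerically. We prove their description. All these states are stable if $1<q\le7/4$, the stability changes exactly once along the branch if $7/4<q<q_*$, and all are unstable if $q_*\le q<2$. The exponent $q_*\approx1.796$ is the unique root of an explicit equation in Gamma functions, which comes from the limit in which the film touches down. We also classify the energy minimizers for every period and area.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the thin film equation with power-law coefficients
\begin{equation}\label{TF}\tag{TF}
h_t=-(h^nh_{xxx})_x-\mathcal B(h^mh_x)_x,\qquad m,n\in\R,\quad \mathcal B>0 .
\end{equation}
It describes the height $h$ of a liquid film in which surface tension competes with a destabilizing force (see \cite{BP98}). Rescaling $x$ and $t$, we take $\mathcal B=1$. We put
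\[
q:=m-n+1,\qquad p:=q+1 .
\]
For $q>1$ the equation reads $h_t=-\bigl(h^n(h_{xx}+h^q/q)_x\bigr)_x$, and the energy
\[
\cE(h):=\int_0^X\Bigl(\frac12h_x^2-\frac{h^{p}}{pq}\Bigr)dx
\]
does not increase along positive $X$-periodic solutions.

A positive periodic steady state has constant flux $h^n(h''+h^q/q)'$. Dividing by $h^n$ and integrating over a period shows that the flux is zero, so
\begin{equation}\label{eq:ss}
h''+\frac{h^q}{q}=\Pi
\end{equation}
for a constant $\Pi>0$. The nonconstant positive periodic steady states are therefore the translates of
\begin{equation}\label{eq:scale}
h(x)=\Bigl(\frac{pq}{2}\lambda^2\Bigr)^{\frac1{q-1}}k_c(\lambda x),
\qquad \lambda>0,\quad 0<c<c_*:=q\,p^{-p/q},
\end{equation}
where $k_c$ is the solution of
\[
2k''=1-pk^q,\qquad (k')^2=k-k^p-c
\]
with a minimum at $x=0$. We call \eqref{eq:scale} a steady state \emph{with parameter $c$}. As $c\to c_*$ the profile becomes flat. As $c\to0$ its minimum tends to zero, and we call this the \emph{touchdown limit}. One arch of \eqref{eq:scale} with $c=0$, extended by zero, is called a \emph{droplet}.

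The linearization of \eqref{TF} at $h$ is $u_t=(h^n(Lu)_x)_x$, where $L:=-\partial_x^2-h^{q-1}$. On functions of zero mean it is self-adjoint in a weighted $H^{-1}$ inner product, and the absence of growing modes is expressed by the following condition.

\begin{definition*}
A nonconstant positive steady state $h$ of least period $P$ is (linearly) \emph{stable} if
\[
\int_0^P\bigl(u_x^2-h^{q-1}u^2\bigr)dx\ge0
\quad\text{for all }u\in H^1(\R/P\Z)\text{ with }\int_0^Pu\,dx=0 .
\]
It is \emph{unstable} if this fails.
\end{definition*}

Laugesen and Pugh investigated these states in the series \cite{LP1,LP2,LP3,LP4}. They introduced the scale-invariant quantity
\[
E(c):=P^{3-q}A^{q-1},\qquad A:=\int_0^Ph\,dx ,
\]
using as parameter the minimum of a normalized profile, which is an increasing function of $c$. It satisfies $E(c_*-)=4\pi^2$ and
\begin{equation}\label{eq:E0}
E_0:=E(0+)=\frac{2p}{q}\,B\Bigl(\frac1{2q},\frac12\Bigr)^{3-q}B\Bigl(\frac3{2q},\frac12\Bigr)^{q-1}.
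\end{equation}
The following results are proved in \cite{LP2}.
\begin{itemize}
\item If $q<1$ or $q\ge2$, every nonconstant positive periodic steady state is unstable. If $q=1$, these states are sinusoids and are neutrally stable.
\item If $q>1$, the steady states with parameter $c$ are unstable exactly when $E'(c)>0$.
\end{itemize}
For $1<q<2$, Laugesen and Pugh found that the bifurcation from the flat film changes direction at $q=7/4$. Away from the flat film they obtained the sign of $E'$ numerically. Their computations indicate that $E$ decreases if $q\le7/4$, has one critical point if $q$ lies between $7/4$ and about $1.79$, and increases for larger $q$. The bifurcation diagrams and energy comparisons of \cite{LP3,LP4} in this range rest on that picture. To our knowledge it has not been proved.

Our strategy comes from the work of Hayashi \cite{H21} on standing waves of the double power nonlinear Schr\"odinger equation (see also the independent work \cite{KLT22}). There, too, stability is decided by the sign of a slope given by a quadrature. Hayashi evaluates the slope at the singular end of the branch in Gamma functions, which yields the sharp threshold, and then uses higher derivatives to exclude further changes of sign. In our problem the singular end is the touchdown limit.

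The first theorem evaluates the slope there. Let $g(x):=\Gamma(x+\frac12)/\Gamma(x)$ and
\[
\Theta(q):=\frac{(3-q)(q+1)}{q-1}\cdot
\frac{g\bigl(\frac1{2q}\bigr)^2}{g\bigl(\frac3{2q}\bigr)\,g\bigl(1-\frac1{2q}\bigr)} .
\]

\begin{theorem}\label{thm:1}
Let $1<q<2$. Then
\[
\lim_{c\to0}E'(c)=C_q\bigl(1-\Theta(q)\bigr),\qquad
C_q:=\frac{(q-1)^2\,g\bigl(\frac3{2q}\bigr)}{2q\,g\bigl(\frac1{2q}\bigr)}\,E_0>0 .
\]
The function $\Theta$ is strictly decreasing on $(1,2)$ and equals $1$ at exactly one point $q_*$.
\end{theorem}

Numerically, $q_*\approx1.796$; this value is not used in the proofs. The main result says that the two ends of the branch determine the sign of $E'$ everywhere.

\begin{theorem}\label{thm:2}
We have $7/4<q_*<2$, and the following hold.
\begin{enumerate}
\item If $1<q\le7/4$, then $E'<0$ on $(0,c_*)$. Every nonconstant positive periodic steady state is stable.
\item If $7/4<q<q_*$, then $E$ has exactly one critical point $c_0\in(0,c_*)$, and $E''(c_0)>0$. The steady states with parameter $c$ are stable for $c\le c_0$ and unstable for $c>c_0$.
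\item If $q_*\le q<2$, then $E'>0$ on $(0,c_*)$. Every nonconstant positive periodic steady state is unstable.
\end{enumerate}
\end{theorem}

Together with \cite{LP2}, this settles the linear stability of these states for all $m$ and $n$. It also counts them. In cases (i) and (iii), the least period and the area determine the state up to translation. In case (ii) there are at most two states with given least period and area, and there are two exactly when $E(c_0)<P^{3-q}A^{q-1}<\min\{E_0,4\pi^2\}$.

As an application we solve the associated minimization problem.

\begin{theorem}\label{thm:3}
Let $1<q<2$. For $X,A>0$, minimize $\cE$ among nonnegative $h\in H^1(\R/X\Z)$ with $\int_0^Xh\,dx=A$, and put $\Lambda:=X^{3-q}A^{q-1}$. There is $\Lambda_*=\Lambda_*(q)>0$ with the following properties, where minimizers are counted up to translation.
\begin{enumerate}
\item If $\Lambda<\Lambda_*$, the constant is the only minimizer.
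\item If $\Lambda>\Lambda_*$, the minimizer is unique. It is a positive steady state of least period $X$ when $\Lambda<E_0$, and a single droplet when $\Lambda\ge E_0$.
\item If $q\le7/4$, then $\Lambda_*=4\pi^2<E_0$, and the constant is the only minimizer at $\Lambda_*$. If $q>7/4$, then $\Lambda_*<4\pi^2$, and there are exactly two minimizers at $\Lambda_*$.
\end{enumerate}
\end{theorem}

In particular, for $2<p<3$ the Wirtinger-type inequality
\[
\int_0^{2\pi}(f^p-1)\,dx\le\frac{p(p-1)}2\int_0^{2\pi}(f')^2dx
\]
holds for all nonnegative $f\in H^1(\R/2\pi\Z)$ of mean one if and only if $p\le11/4$.

In \cite{H21} the higher derivatives are controlled through the pointwise sign of their integrands. We use a different device for this step. We show that the period of $k_c$ is a positive superposition of the functions $(c+y)^{-\delta}$, $y>0$, with $\delta=\frac{q-1}{2(q+1)}$. Its derivatives are then moments of a positive measure, and moment inequalities become differential inequalities.

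Section~\ref{sec:2} establishes this representation and proves Theorem~\ref{thm:1}. Section~\ref{sec:3.1} derives the differential inequalities. Theorems~\ref{thm:2} and~\ref{thm:3} are proved in Sections~\ref{sec:3.2} and~\ref{sec:3.3}. The decimal constants in Section~\ref{sec:3} are bounds for explicit elementary expressions and can be checked by hand.

\section{Touchdown limit}\label{sec:2}

From now on $1<q<2$, and
\[
\nu:=\frac1q,\qquad \delta:=\frac{q-1}{2p}\in\Bigl(0,\frac16\Bigr).
\]
For $0<c<c_*$ let $k_-(c)<k_+(c)$ be the positive zeros of $W(k):=k-k^p-c$. We set
\[
T(c):=\int_{k_-}^{k_+}\frac{dk}{\sqrt W},\qquad
I(c):=\int_{k_-}^{k_+}\frac{k\,dk}{\sqrt W},\qquad
J(c):=\int_c^{c_*}T(c')\,dc' .
\]
The functions $T$ and $I$ are half the period and half the area of $k_c$. They are smooth on $(0,c_*)$, and \eqref{eq:scale} gives $E=2pq\,T^{3-q}I^{q-1}$. We first express the slope through $T$.

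\begin{lemma}\label{lem:slope}
We have $qI=\frac{q+3}2J+pcT$ and
\begin{equation}\label{eq:slope}
qIT\,\frac{E'}{E}=\frac{(q-1)^2}2T^2+T'\Bigl(\frac{9-q^2}2J+2pcT\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem, $\int_{k_-}^{k_+}\sqrt W\,dk=J/2$. Let $K:=\int_{k_-}^{k_+}k^pW^{-1/2}dk$. Writing $\sqrt W=W/\sqrt W$ and integrating $(k\sqrt W)'$ give, respectively,
\begin{equation}\label{eq:K}
I-K-cT=\frac J2,\qquad I-pK=-J .
\end{equation}
Eliminating $K$ proves the first identity. Hence $qI'=\frac{q-1}2T+pcT'$. Now insert both formulas into $E'/E=(3-q)T'/T+(q-1)I'/I$.
\end{proof}

The next proposition uses two known techniques. Mellin transforms of period integrals of this kind are quotients of Gamma functions (see, e.g., \cite{T18}), and the positivity of such a quotient can be tested with Malmst\'en's formula (see, e.g., \cite{KP16}).

\begin{proposition}\label{prop:rep}
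There is a finite positive measure $\sigma$ on $(0,\infty)$, not a point mass, such that
\begin{equation}\label{eq:rep}
T(c)=\int_0^\infty\frac{d\sigma(y)}{(c+y)^{\delta}},\qquad 0<c<c_* .
\end{equation}
Moreover,
\begin{equation}\label{eq:ends}
T(0+)=\frac{\nu\sqrt\pi}{g(\frac\nu2)},\quad
T'(0+)=-\frac{q^2-1}{2q}\cdot\frac{\nu\sqrt\pi}{g(1-\frac\nu2)},\quad
I(0+)=\frac{\nu\sqrt\pi}{g(\frac{3\nu}2)} .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the Mellin transform.} Let $\re t>0$ and $\tau:=t+\frac12$. Integrating first in $c$, we find
\begin{equation}\label{eq:mellin}
\begin{aligned}
\widehat T(t):=\int_0^{c_*}c^{t-1}T(c)\,dc
&=B\bigl(t,\tfrac12\bigr)\int_0^1(k-k^p)^{t-\frac12}dk\\
&=\nu\sqrt\pi\,\frac{\Gamma(t)\Gamma(\nu\tau)}{\Gamma((1+\nu)\tau)} .
\end{aligned}
\end{equation}
We compare this with
\[
\widetilde T(t):=\frac\nu{\sqrt\pi}\,\Gamma(t)\Gamma(\nu\tau)\Gamma\bigl(1-(1+\nu)\tau\bigr)\sin\bigl(\pi(1-\nu)\tau\bigr).
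\]
By the reflection formula, $\widehat T$ is the same expression with $1+\nu$ in place of $1-\nu$ in the sine. The difference of the two sines is $2\sin(\pi t)\sin(\pi\nu\tau)$, and $1-(1+\nu)\tau=(1+\nu)(\delta-t)$. Therefore
\[
\widetilde T(t)-\widehat T(t)=2\nu\pi^{3/2}\,
\frac{\Gamma((1+\nu)(\delta-t))}{\Gamma(1-t)\Gamma(1-\nu\tau)} .
\]
This function is holomorphic in $\re t<\delta$. By Stirling's formula and $c_*=\nu^\nu(1+\nu)^{-1-\nu}$, it is $O(|c_*^t|/|t|)$ as $|t|\to\infty$ in $\re t\le\delta/2$. For $c<c_*$, Jordan's lemma shows that the principal value integral of $(\widetilde T-\widehat T)c^{-t}$ over the line $\re t=\delta/2$ is zero. Mellin inversion thus gives
\begin{equation}\label{eq:MB}
T(c)=\frac1{2\pi i}\int_{\re t=\delta/2}\widetilde T(t)\,c^{-t}\,dt,\qquad 0<c<c_* .
\end{equation}

\emph{Step 2: the limit $c\to0$.} The function $\widetilde T$ decays exponentially in vertical strips. Its only poles in $-\frac32\le\re t\le\frac\delta2$ are $t=0$ and $t=-1$, where it has the same residues as $\widehat T$. Moving the line in \eqref{eq:MB} to $\re t=-\frac32$, we obtain
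\[
T(c)=\nu\sqrt\pi\,\biggl(\frac{\Gamma(\frac\nu2)}{\Gamma(\frac{1+\nu}2)}
-\frac{\Gamma(-\frac\nu2)}{\Gamma(-\frac{1+\nu}2)}\,c\biggr)+O(c^{3/2}),
\]
and the derivative of the remainder is $O(c^{1/2})$. This gives the first two limits in \eqref{eq:ends}. The third follows from Lemma~\ref{lem:slope} and $J(0+)=\widehat T(1)$.

\emph{Step 3: positivity.} Put $\alpha:=q-1\in(0,1)$ and $t=\delta-qw$. The reflection formula yields
\begin{equation}\label{eq:Phi}
\frac{\widetilde T(t)}{\Gamma(t)\Gamma(\delta-t)}
=\frac{\sqrt\pi}{p}\cdot\frac{\Gamma(\frac1p-w)}{\Gamma(\frac\alpha p-\alpha w)}\cdot
\frac{\Gamma(1+pw)}{\Gamma(1+qw)\,\Gamma(\frac2p+\alpha w)} .
\end{equation}
For $a,b>0$ and $\re w>-b/a$, Malmst\'en's formula reads
\[
\log\frac{\Gamma(b+aw)}{\Gamma(b)}=a\frac{\Gamma'(b)}{\Gamma(b)}\,w
+\int_0^\infty(e^{-wu}-1+wu)\,\frac{e^{-bu/a}}{1-e^{-u/a}}\,\frac{du}u .
\]
So for $|\re w|<1/p$ the right side of \eqref{eq:Phi} equals
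\[
Ce^{\gamma w}\exp\int_0^\infty\Bigl[(e^{wu}-1-wu)\kappa_1(u)+(e^{-wu}-1+wu)\kappa_2(u)\Bigr]\frac{du}u ,
\]
where $C>0$, $\gamma\in\R$, and
\begin{align*}
\kappa_1(u)&=e^{-u/p}\Bigl(\frac1{1-e^{-u}}-\frac1{1-e^{-u/\alpha}}\Bigr),\\
\kappa_2(u)&=\frac1{e^{u/p}-1}-\frac1{e^{u/q}-1}-\frac{e^{-2u/(p\alpha)}}{1-e^{-u/\alpha}} .
\end{align*}
Since $\alpha<1$, we have $\kappa_1>0$. The function $x\mapsto\log\sinh e^x$ is convex and $p,q>1$, so
\[
\frac1{e^{u/p}-1}-\frac1{e^{u/q}-1}
=\frac{\sinh\frac u{2pq}}{2\sinh\frac u{2p}\sinh\frac u{2q}}
\ge\frac1{2\sinh\frac u2}>\frac1{2\sinh\frac u{2\alpha}}
=\frac{e^{-u/(2\alpha)}}{1-e^{-u/\alpha}} .
\]
As $2/p>1/2$, it follows that $\kappa_2>0$.

Both $\kappa_j$ are $O(1/u)$ at $0$ and $O(e^{-u/p})$ at infinity. By the L\'evy--Khintchine theorem \cite[Theorems 8.1 and 25.17]{S99}, the right side of \eqref{eq:Phi} is then, for $|\re w|<1/p$, the two-sided Laplace transform of a finite positive measure on $\R$ which is not a point mass. After an exponential change of variable we get a measure $\sigma$ as in the statement such that, for $0<\re t<\delta$,
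\[
\widetilde T(t)=\frac{\Gamma(t)\Gamma(\delta-t)}{\Gamma(\delta)}\int_0^\infty y^{t-\delta}d\sigma(y)
=\int_0^\infty c^{t-1}\int_0^\infty\frac{d\sigma(y)}{(c+y)^\delta}\,dc .
\]
Mellin inversion and \eqref{eq:MB} now give \eqref{eq:rep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $c\to0$ in \eqref{eq:slope}, and use \eqref{eq:ends} and $J(0+)=\frac{2q}{q+3}I(0+)$. This gives the stated limit. It also confirms \eqref{eq:E0}.

The integral formula for the digamma function gives
\begin{equation}\label{eq:g}
\frac{xg'(x)}{g(x)}=\int_0^\infty\frac{e^{-u}\,du}{1+e^{-u/(2x)}},\qquad x>0 .
\end{equation}
The right side is decreasing in $x$ and larger than $\frac12$. Hence $g(x)$, $g(x)/\sqrt x$ and $g(x)/g(3x)$ are strictly increasing. It follows that $\Theta$ is the product of three positive decreasing functions of $q$, namely
\[
\frac{4-(q-1)^2}{q-1},\qquad \frac{g(\frac\nu2)}{g(\frac{3\nu}2)},\qquad \frac{g(\frac\nu2)}{g(1-\frac\nu2)} .
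\]
Finally, $\Theta(1+)=\infty$ and $\Theta(2)=3g(\frac14)^2/g(\frac34)^2<1$.
\end{proof}

The explicit limits also give a bound that we need on the whole branch.

\begin{corollary}\label{cor:bound}
We have $0<-c_*T'(0+)\le\delta\,T(0+)$.
\end{corollary}

\begin{proof}
By \eqref{eq:ends} and the monotonicity of $g(x)/\sqrt x$,
\[
-\frac{c_*T'(0+)}{\delta\,T(0+)}=p^{1-\nu}\frac{g(\frac\nu2)}{g(1-\frac\nu2)}\le\frac{p^{1-\nu}}{\sqrt{2q-1}} .
\]
Since $0<2(1-\nu)<1$, Bernoulli's inequality gives $p^{2(1-\nu)}\le1+2(1-\nu)q=2q-1$.
\end{proof}

\section{Stability/instability at intermediate amplitudes}\label{sec:3}

We now connect the touchdown limit to the flat film. This uses the derivatives of $T$ up to order four.

\subsection{Higher derivatives of $T(c)$}\label{sec:3.1}

By \eqref{eq:rep}, $T$ extends analytically across $c_*$ and $T'<0$. We write $c=c_*(1-z)$, so that $z=0$ is the flat film and $z=1$ is touchdown. Then
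\[
F(z):=\frac{T(c_*(1-z))}{T(c_*)}=\int_0^1\frac{d\sigma_1(\zeta)}{(1-\zeta z)^{\delta}},\qquad 0\le z<1,
\]
where $\sigma_1$ is a probability measure on $(0,1)$ which is not a point mass. Let $\av{\cdot}$ denote the mean with respect to the probability measure $F(z)^{-1}(1-\zeta z)^{-\delta}d\sigma_1(\zeta)$. With $Y:=\zeta/(1-\zeta z)>0$, we define
\begin{gather*}
\mu:=\av Y,\qquad \xi:=Y-\mu,\qquad v:=\av{\xi^2}>0,\qquad s:=\av{\xi^3}/v,\\
\rho:=p(1+\delta)\frac v{\mu^2}=\frac{3q+1}2\cdot\frac v{\mu^2},\qquad M:=(2+\delta)(\mu+s).
\end{gather*}
Primes on these functions denote derivatives in $z$.

\begin{lemma}\label{lem:ode}
On $[0,1)$ we have
\begin{gather}
F'=\delta\mu F,\qquad \Bigl(\frac1\mu\Bigr)'=-1-\frac\rho p,\qquad
\frac{\rho'}\rho=M-\Bigl(\delta+\frac{2\rho}p\Bigr)\mu,\label{eq:ode}\\
M'\ge\frac{M^2}{2+\delta},\qquad
\rho'\ge-\delta\mu\rho\Bigl(1+\frac{2\rho}{3q+1}\Bigr).\label{eq:ineq}
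\end{gather}
The function $\mu$ is increasing, and
\begin{equation}\label{eq:apriori}
\mu(z)\le\frac1{2-z},\qquad 1\le F(z)\le2^{1/6}.
\end{equation}
\end{lemma}

\begin{proof}
The identity $F'=\delta\mu F$ is immediate. We also have $Y'=Y^2$ and $\av f'=\av{f'}+\delta\av{\xi f}$. Hence $\mu'=\mu^2+(1+\delta)v$ and $\xi'=\xi^2+2\mu\xi-(1+\delta)v$, and so
\begin{align*}
v'&=\bigl((2+\delta)s+4\mu\bigr)v,\\
\av{\xi^3}'&=(3+\delta)\av{\xi^4}+6\mu sv-3(1+\delta)v^2 .
\end{align*}
The formulas for $\mu'$ and $v'$ give \eqref{eq:ode}.

Expanding $\av{(\xi^2-s\xi-v)^2}\ge0$ gives Pearson's inequality $\av{\xi^4}\ge v^2+s^2v$. Therefore $s'\ge s^2+2\mu s-2\delta v$, and
\[
(\mu+s)'\ge(\mu+s)^2+(1-\delta)v .
\]
This proves the first inequality in \eqref{eq:ineq}. The Cauchy--Schwarz inequality $\av Y\av{Y^3}\ge\av{Y^2}^2$ is equivalent to $\mu+s\ge v/\mu$. Inserting it in \eqref{eq:ode} gives $\rho'/\rho\ge-\delta\mu(1+v/\mu^2)$, which is the second inequality.

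Corollary~\ref{cor:bound} says that $\mu(1-)\le1$. Since $(1/\mu)'\le-1$, we get $1/\mu\ge2-z$. Finally, $\log F=\delta\int_0^z\mu\le\frac16\log2$.
\end{proof}

Next we compute the initial values. Put
\begin{gather*}
a:=\frac{(2q+1)(q-1)}{24p}=\frac1{24}\Bigl(2q-3+\frac2{q+1}\Bigr),\\
d:=\frac{5-2q}6,\qquad N:=\frac14-\frac{13}5a-\frac{139}{15}a^2 .
\end{gather*}

\begin{lemma}\label{lem:init}
We have $d>a$ and
\[
\mu(0)=\frac{2q+1}{12},\qquad \rho(0)=\frac3{2q+1}+\frac{9-5q}4,\qquad M(0)=d+\frac N{d-a}.
\]
\end{lemma}

\begin{proof}
Let $t=\tau-\frac12\to+\infty$. By \eqref{eq:mellin} and Stirling's series,
\[
t\int_0^1(1-z)^{t-1}F(z)\,dz=\exp\Bigl(\frac a\tau+\frac b{\tau^3}+O(\tau^{-5})\Bigr),
\]
the constant factor being fixed by $F(0)=1$. Indeed, with $y:=q-q/p=q^2/p$, the coefficient of $1/\tau$ is $\frac y{12}-\frac1{24}=a$, and
\[
b=\frac7{2880}-\frac{q^3-(q/p)^3}{360}=\frac{\frac78-y^3-3y^2}{360}
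=-\frac a8-\frac95a^2-\frac{24}5a^3 .
\]
By Taylor's formula, the same integral equals
\[
1+\frac{F'(0)}{t+1}+\frac{F''(0)}{(t+1)(t+2)}+\frac{F'''(0)}{(t+1)(t+2)(t+3)}+O(t^{-4}).
\]
Comparing coefficients, we obtain
\[
F'(0)=a,\qquad F''(0)=\frac{a(1+a)}2,\qquad F'''(0)=a\Bigl(\frac58-\frac45a-\frac{139}{30}a^2\Bigr).
\]
By \eqref{eq:ode}, $\mu=F'/(\delta F)$ and $\rho/p=\delta FF''/(F')^2-1-\delta$. Hence
\[
\mu(0)=\frac a\delta,\qquad \rho(0)=\frac{p\,(d-a)}{2\mu(0)},\qquad \rho'(0)=\frac{pN}{2\mu(0)} .
\]
The first two are the stated values, and $d>a$ because $\rho>0$. The last identity in \eqref{eq:ode} gives $M(0)=\frac N{d-a}+a+(d-a)$.
\end{proof}

We divide the range of $q$ into
\[
Q_1:=\Bigl(1,\frac{71}{40}\Bigr],\qquad Q_2:=\Bigl(\frac{71}{40},\frac{11}6\Bigr],\qquad Q_3:=\Bigl(\frac{11}6,2\Bigr).
\]

\begin{lemma}\label{lem:growth}
Let $q\in Q_1\cup Q_2$. Then the set $\Omega:=\{z\in[0,1):\rho(z)\le1\}$ is empty or is an interval containing $0$. On $\Omega$ we have $\rho'\ge0.315$ if $q\in Q_1$, and $\rho'\ge0.23$ if $q\in Q_2$.
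\end{lemma}

\begin{proof}
We use the following constants.
\[
\begin{array}{c|cccccc}
 &\eta&b_1&b_2&b_3&b_4&\rho_-\\ \hline
Q_1&0.457&1.432&0.388&7.318&3.775&0.69\\
Q_2&0.430&1.534&0.417&7.285&3.834&0.60
\end{array}
\]
By monotonicity in $q$, evaluation at the right end of $Q_j$ gives
\begin{equation}\label{eq:const}
p\delta=\frac{q-1}2\le b_2,\quad \frac p{\mu(0)}=6+\frac6{2q+1}\ge b_3,\quad p+1\le b_4,\quad \rho(0)>\rho_- .
\end{equation}

We first bound $M$ from below. The function $a$ is nonnegative and convex in $q\in[1,2]$, and $d$ is affine. Hence $N-\eta(d-a)$ is concave in $q$. It equals $\frac14-\frac\eta2>0$ at $q=1$. It is positive at the right end of $Q_j$, because $N/(d-a)=0.4576\ldots$ at $q=\frac{71}{40}$ and $N/(d-a)=0.4302\ldots$ at $q=\frac{11}6$. Thus $M(0)\ge d+\eta\ge1/b_1$ on $Q_j$. Since $1/(2+\delta)>0.46$, \eqref{eq:ineq} gives
\begin{equation}\label{eq:M}
M(z)\ge\frac1{b_1-0.46z}.
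\end{equation}

At a point where $\rho=1$, \eqref{eq:ode}, \eqref{eq:apriori} and \eqref{eq:M} give
\[
\rho'\ge\frac1{b_1-0.46z}-\frac{q+3}{2p}\cdot\frac1{2-z}>0 .
\]
Here we used that $\frac{q+3}{2p}$ is at most $1$ on $Q_1$ and at most $0.87$ on $Q_2$. This proves the first assertion.

On $\Omega$, \eqref{eq:ode} and \eqref{eq:const} now give $p/\mu\ge b_3-b_4z$, and therefore
\[
\rho'\ge G(\rho,z):=\rho\,\Bigl(\frac1{b_1-0.46z}-\frac{b_2+2\rho}{b_3-b_4z}\Bigr).
\]
The function $G$ is concave in $\rho$. The quotient $(b_3-b_4z)/(b_1-0.46z)$ is decreasing on $[0,1]$, so $\partial_zG$ can change sign only from positive to negative as $z$ increases. Hence the minimum of $G$ on $[\rho_-,1]\times[0,1]$ is attained at a corner. Rounded down, the corner values are
\[
\begin{array}{c|cccc}
 &(\rho_-,0)&(1,0)&(\rho_-,1)&(1,1)\\ \hline
Q_1&0.315&0.372&0.365&0.354\\
Q_2&0.257&0.320&0.277&0.230
\end{array}
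\]
They are positive and $\rho(0)>\rho_-$, so $\rho$ stays above $\rho_-$ on $\Omega$. The bounds on $\rho'$ follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}\label{sec:3.2}

We begin with the criterion of Laugesen and Pugh, and include a short proof in our notation.

\begin{lemma}[\cite{LP2}]\label{lem:crit}
The steady states with parameter $c$ are stable if and only if $E'(c)\le0$.
\end{lemma}

\begin{proof}
Even and odd perturbations decouple. Up to scaling, they correspond to the Neumann and Dirichlet problems for $-\partial_x^2-\frac{pq}2k_c^{q-1}$ on $(0,T)$. The Dirichlet operator is nonnegative, since $k_c'$ is a positive element of its kernel.

The function $\varphi:=\partial_ck_c$ solves the same differential equation as $k_c'$. Differentiating $k_c(0)=k_-$, $k_c(T)=k_+$ and $k_c'(0)=k_c'(T)=0$ in $c$, we find
\[
\varphi(0)>0,\quad \varphi'(0)=0,\quad \varphi(T)<0,\quad \varphi'(T)=-k_c''(T)\,T'(c)<0 .
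\]
By Sturm's separation theorem, $\varphi$ has exactly one zero in $(0,T)$. So the argument of $\varphi-i\varphi'$ starts at $0$ and ends in $(\frac\pi2,\pi)$. For the first two Neumann eigenfunctions it ends at $0$ and at $\pi$, and it increases with the spectral parameter. Hence $L$, restricted to even functions, is invertible and has exactly one negative eigenvalue. Such an operator is nonnegative on the orthogonal complement of $1$ if and only if $(L^{-1}1,1)_{L^2}\le0$ (see \cite{M85}).

Let $h_c$ be the state \eqref{eq:scale} with $\lambda=T(c)$, which has period $2$. Its constant $\Pi(c)$ in \eqref{eq:ss} is a positive multiple of $T^{2q/(q-1)}$, so $L\partial_ch_c=-\Pi'(c)>0$. Thus $(L^{-1}1,1)_{L^2}$ has the sign of $\partial_c\int_0^2h_c\,dx$, which is the sign of $E'(c)$.
\end{proof}

In the variable $z$, the right side of \eqref{eq:slope} is $(q-1)T(c_*)^2F'(z)Z(z)$, where
\[
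Z(z):=\frac{pF}{\mu}-\frac{2p}{q-1}(1-z)F-\frac{9-q^2}{2(q-1)}\int_0^zF .
\]
By Theorem~\ref{thm:1} and Corollary~\ref{cor:bound},
\begin{equation}\label{eq:sign}
\sgn E'(c)=\sgn Z(z),\qquad \sgn Z(1-)=\sgn(q-q_*).
\end{equation}
Lemma~\ref{lem:init} gives
\begin{equation}\label{eq:Z0}
Z(0)=\frac{2(q+1)(4q-7)}{(2q+1)(q-1)}=4+\frac6{2q+1}-\frac4{q-1},
\end{equation}
which is increasing in $q\in(1,2)$. From \eqref{eq:ode} and the identity $p\delta-p+\frac{2p}{q-1}-\frac{9-q^2}{2(q-1)}=1$ we get
\begin{equation}\label{eq:Zprime}
Z'=F\,(\theta-\rho),\qquad \theta:=1-(1-z)\mu<1 .
\end{equation}
The next proposition limits $Z$ to a single change of sign.

\begin{proposition}\label{prop:cross}
If $z_0\in[0,1)$ and $Z(z_0)\le0$, then $Z'(z_0)<0$.
\end{proposition}

\begin{proof}
Suppose instead that $\rho(z_0)\le\theta(z_0)$. In particular $\rho(z_0)<1$.

\emph{Case $q\in Q_1$.} By Lemma~\ref{lem:growth} and the monotonicity of $\mu$,
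\[
\rho(z_0)-\theta(z_0)\ge\rho(0)+0.315z_0-1+(1-z_0)\mu(0).
\]
The right side is affine in $z_0$. It is positive at $z_0=1$, since $\rho(0)>0.69$. It is positive at $z_0=0$, since $\rho(0)+\mu(0)$ is decreasing in $q$ and exceeds $1.06$ at $q=\frac{71}{40}$. This is a contradiction.

In the other two cases we use the hypothesis $Z(z_0)\le0$, which by \eqref{eq:Zprime} means
\begin{equation}\label{eq:int}
Z(0)\le\int_0^{z_0}F\,(\rho-\theta)\,dz .
\end{equation}
Since $\mu$ is increasing, $\theta(z_0)-\theta(z)\le(z_0-z)\mu(z)$ for $z\le z_0$. Hence
\begin{equation}\label{eq:diff}
\rho(z)-\theta(z)\le\rho(z)-\rho(z_0)+(z_0-z)\mu(z),\qquad 0\le z\le z_0 .
\end{equation}

\emph{Case $q\in Q_2$.} By Lemma~\ref{lem:growth}, we have $\rho\le1$ and $\rho'\ge0.23$ on $[0,z_0]$. On this interval \eqref{eq:ode} gives
\[
\frac1\mu\ge\frac{12}{2q+1}-\Bigl(1+\frac1p\Bigr)z\ge2.57-1.37z .
\]
From \eqref{eq:int}, \eqref{eq:diff} and \eqref{eq:apriori} we obtain
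\begin{align*}
Z(0)&\le2^{1/6}\int_0^1(1-z)\Bigl(\frac1{2.57-1.37z}-0.23\Bigr)dz\\
&=2^{1/6}\Bigl(\frac1{1.37}-\frac{1.2}{1.37^2}\log\frac{2.57}{1.2}-0.115\Bigr)<0.145 ,
\end{align*}
where we used that the integrand is nonnegative. But \eqref{eq:Z0} gives $Z(0)>0.157$ for $q>\frac{71}{40}$.

\emph{Case $q\in Q_3$.} Wherever $\rho\le\frac54$, \eqref{eq:ineq} and \eqref{eq:apriori} give
\[
\rho'\ge-\frac16\cdot\frac54\cdot\frac{18}{13}\,\mu\ge-\frac{0.3}{2-z}.
\]
We integrate backward from $z_0$. Since $1+0.3\log2<\frac54$, the function $\rho$ cannot reach $\frac54$ on $[0,z_0]$, and $\rho(z)-\rho(z_0)\le0.3\log(2-z)$ there. As before,
\begin{align*}
Z(0)&\le2^{1/6}\int_0^1\Bigl(\frac{1-z}{2-z}+0.3\log(2-z)\Bigr)dz\\
&=2^{1/6}(0.7-0.4\log2)<0.475 .
\end{align*}
But \eqref{eq:Z0} gives $Z(0)>\frac{17}{35}>0.485$ for $q>\frac{11}6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Proposition~\ref{prop:cross}, one of two alternatives holds. Either $Z>0$ on $[0,1)$, and then $Z(1-)\ge0$. Or there is $z_1\in[0,1)$ such that $Z>0$ on $[0,z_1)$, while $Z\le0$ and $Z'<0$ on $[z_1,1)$, and then $Z(1-)<0$. By \eqref{eq:sign}, the first alternative holds if $q\ge q_*$ and the second if $q<q_*$.

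If $q\le7/4$, then $Z(0)\le0$, so the second alternative holds with $z_1=0$. Thus $q_*>7/4$, and $Z<0$ on $(0,1)$. If $7/4<q<q_*$, then $Z(0)>0$, so $z_1>0$ is the only zero of $Z$, and $Z'(z_1)<0$. We put $c_0:=c_*(1-z_1)$. If $q\ge q_*$, then $Z>0$. The assertions now follow from \eqref{eq:sign} and Lemma~\ref{lem:crit}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}\label{sec:3.3}

By scaling, the problem depends only on $\Lambda$, so we take $X=2\pi$. The Gagliardo--Nirenberg inequality gives $\int h^p\le C(1+\|h'\|_{L^2}^{2q/3})$, with $C$ locally bounded in $A$. Hence minimizers exist, and they are bounded in $H^1$ locally uniformly in $A$.

\begin{lemma}\label{lem:cand}
For each $\Lambda$ there is at most one nonconstant minimizer, up to translation. It is a stable positive steady state of least period $X$ if $\Lambda<E_0$, and a single droplet if $\Lambda\ge E_0$.
\end{lemma}

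\begin{proof}
Let $h$ be a nonconstant minimizer. There is a multiplier $\Pi$ such that $h''+h^q/q\le\Pi$ in the sense of distributions, with equality on $\{h>0\}$.

Suppose that $h>0$. Then $L$ is nonnegative on $X$-periodic functions of zero mean. If the least period of $h$ were less than $X$, let $u$ equal $h'$ between two consecutive minima of $h$ and vanish elsewhere. Then $u$ has zero mean and $(Lu,u)=0$, so $Lu$ is constant. Since $u$ vanishes on an interval, $u\equiv0$, which is absurd. So $h$ is a stable state of least period $X$, and its parameter satisfies $E(c)=\Lambda$. By Theorem~\ref{thm:2}, the stable parameters form an interval with left end $0$ on which $E$ is strictly decreasing. Hence $c$ is determined by $\Lambda$, and $\Lambda<E_0$.

Suppose that $h$ has a zero. Since $h\ge0$ and $h''$ is bounded above, both one-sided derivatives of $h$ vanish at each zero. Thus $h$ consists of finitely many droplets, which are congruent because they share the same $\Pi$. A droplet of area $A_1$ has length $(E_0A_1^{1-q})^{1/(3-q)}$ and energy $-CA_1^{(3+q)/(3-q)}$. Here $C$ is a positive multiple of $K-J/2$ at $c=0$, and \eqref{eq:K} gives $K=\frac3{2q}J$ there, so $C>0$. Merging several droplets into one therefore decreases both the total length and the energy. So $h$ is a single droplet of area $A$. Its length is at most $X$, which means $\Lambda\ge E_0$.
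\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $\bar h:=A/X$, so that $\Lambda=4\pi^2\bar h^{q-1}$. For a nonconstant $f\ge0$ of mean one,
\[
\bar h^{-2}\bigl(\cE(\bar hf)-\cE(\bar h)\bigr)
=\frac12\int_0^{2\pi}(f')^2dx-\frac{\bar h^{q-1}}{pq}\int_0^{2\pi}(f^p-1)\,dx .
\]
By Jensen's inequality this is strictly decreasing in $\bar h$. If $\bar h>1$, it is negative for $f=1+\varepsilon\cos x$ with small $\varepsilon\ne0$. If $\Lambda<\inf E$, Lemma~\ref{lem:cand} leaves no nonconstant minimizer. Hence the constant is a minimizer exactly for $\Lambda$ in an interval $(0,\Lambda_*]$ with $0<\Lambda_*\le4\pi^2$, and it is the only one if $\Lambda<\Lambda_*$. With Lemma~\ref{lem:cand}, this proves (i) and (ii).

Let $q\le7/4$. Then $4\pi^2<E(c)<E_0$ for all $c$, by Theorem~\ref{thm:2}. So there is no nonconstant minimizer for $\Lambda\le4\pi^2$, and $\Lambda_*=4\pi^2$.

Let $q>7/4$. For $f=1+\varepsilon\cos x+\frac{q-1}{12}\varepsilon^2\cos2x$, Taylor's formula gives
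\[
\frac{\cE(f)-\cE(1)}{2\pi}=\frac{(q-1)(7-4q)}{192}\,\varepsilon^4+O(\varepsilon^5),
\]
which is negative for small $\varepsilon\neq0$. Hence $\Lambda_*<4\pi^2$. As $\Lambda\downarrow\Lambda_*$, a subsequence of the minimizers converges uniformly to a minimizer for $\Lambda_*$. By Lemma~\ref{lem:cand} and Theorem~\ref{thm:2}, each of them is a droplet or, when $q<q_*$, a state with parameter $c\le c_0$. So $\min h/\max h$ stays bounded away from $1$, and the limit is nonconstant. By Lemma~\ref{lem:cand}, this limit and the constant are the only minimizers at $\Lambda_*$.
\end{proof}

\end{document}
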